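\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\amax}{\hat\alpha}
\newcommand{\amin}{\check\alpha}

\title{A Short Proof of the Robust Price of Anarchy Bound\\
for Altruistic Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, de Keijzer, Kempe and Sch\"afer showed that a linear congestion game
whose players have altruism levels between $\amin$ and $\amax$ has robust
price of anarchy at most $(5+2\amax+2\amin)/(2-\amax+2\amin)$. We derive this
theorem from a single identity, which writes the slack in the smoothness
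inequality as a non-negative combination of three products of consecutive
integers. The proof has no case distinctions and works directly with the given
delay functions. As a by-product, we find that the bound is the exact
worst-case robust price of anarchy when $\amax-\amin\le\frac12$, and we
determine the exact value in the remaining range. We also give a direct proof
of the same authors' bound for symmetric singleton games.
\end{abstract}

\section{Introduction}

Users of a congested network may care about the delay that they inflict on
others, and they need not all care equally. Chen, de Keijzer, Kempe and
Sch\"afer \cite{ckks} model this by giving each player $i$ an altruism level
$\alpha_i\in[0,1]$, the weight that she puts on the costs of the other players.
They extend Roughgarden's smoothness framework \cite{roughgarden} to this
model and apply it to cost-sharing, valid utility and congestion games.

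The first two applications have short proofs. The third is the main technical
result of their paper \cite[Theorem~7]{ckks}:\footnote{Statement numbers and
comparisons refer to the arXiv version of \cite{ckks}. We have not compared our
proofs with the text of the journal version.} for linear congestion games, the
robust price of anarchy is at most
\[
\frac{5+2\amax+2\amin}{2-\amax+2\amin},
\qquad\text{where } \amax=\max_i\alpha_i \text{ and } \amin=\min_i\alpha_i .
\]
Their proof first transforms the game in three steps so that every delay
function becomes $d(x)=x$. It then expands the cost of a deviation over the
three parts of $s_i\cup s_i^*$. Finally, it proves an inequality in two
integers $x,y$ by separating the cases $x=y$, $x>y$ and $x<y$, and optimizing a
rational function, with further subcases, in each of the last two.

The purpose of this paper is to show that none of this is needed. Our results
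are as follows.

\begin{enumerate}\itemsep0pt
\item We prove the theorem in full, with the same smoothness parameters
(Theorem~\ref{thm:main}). The argument consists of one polynomial identity and
one summation over the players, and it uses no earlier result. For selfish
players, the identity reads
\[
5y^2+x^2-3(x+1)y \;=\; 5\,T(y)+T(x-y)+T(2y-x),
\qquad T(m)=\tfrac12 m(m-1),
\]
and $T$ is non-negative on the integers. Altruism changes only the three
weights on the right.

\item The same identity explains the constants and shows when they can be
improved. We obtain the exact worst-case robust price of anarchy for every
pair $\amin\le\amax$ (Proposition~\ref{prop:exact}).

\item We give a half-page proof of the other result of \cite{ckks} that has a
long proof, the bound for symmetric singleton games with a mixture of selfish
and altruistic players (Theorem~\ref{thm:singleton}).
\end{enumerate}
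The proof of Theorem~\ref{thm:main} is independent of the last two items.

\bigskip\noindent
\textbf{Related Work.~~}
The bound $\frac52$ for selfish players is due to Christodoulou and Koutsoupias
\cite{ck} and to Awerbuch, Azar and Epstein \cite{aae}. Caragiannis et
al.~\cite{caragiannis} obtained the tight bound $(5+4\alpha)/(2+\alpha)$ for a
common altruism level $\alpha$. Reducing to an inequality for one resource at a
time is standard in this line of work, and the inequality that we use is
exactly Lemma~9 of \cite{ckks}. What is new is its proof, together with the
shorter route from it to the theorem.

Three later papers are close to ours. Rahn and Sch\"afer \cite{rs} compare each
profile with the one in which a player is absent, a viewpoint that we also
take. They obtain a bound of $\frac{17}{3}$ that does not depend on the
altruism levels. Bil\`o \cite{bilo} bounds the pure price of anarchy for
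player-specific levels by a primal-dual method. His parametrization rescales
the cost of player $i$ by $1/(1+\alpha_i)$, so for unequal levels he adds up
the deviations with different weights than the robust price of anarchy of
\cite{ckks} does. Kleer and Sch\"afer \cite{ks} treat a broader family of
perceived and social costs, common to all players, and prove their inequality
by optimizing along the rays $x=ay$. Both \cite{bilo} and \cite{ks} express the
altruistic part of a deviation through the loads of the other players, as we do
in \eqref{eq:exact}.

Inequalities of the form $T(\ell)\ge0$, for an integer affine form $\ell$, are
known in integer quadratic programming as split inequalities; see Burer and
Letchford \cite{bl}. We are not aware of an earlier proof of the present
theorem by such a decomposition.

\section{Preliminaries}

A \emph{linear congestion game} $G$ has players $N=\{1,\dots,n\}$, a finite set
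$E$ of resources, and strategy sets $\Sigma_i\subseteq 2^E$. Resource $e$ has
delay $d_e(x)=a_ex+b_e$, with real $a_e,b_e\ge0$. If $x_e$ players use $e$ in
the profile $s$, then player $i$ pays $C_i(s)=\sum_{e\in s_i}d_e(x_e)$, and the
social cost is
\[
C(s)=\sum_{i\in N}C_i(s)=\sum_{e\in E}\bigl(a_ex_e^2+b_ex_e\bigr).
\]
We write $C_{-i}=C-C_i$. The following two definitions are those of
\cite{ckks}.

\begin{definition}[Altruistic extension]
For $\alpha\in[0,1]^n$, the game $G^\alpha$ has the players and strategies of
$G$, and player $i$ minimizes
$C_i^\alpha=(1-\alpha_i)C_i+\alpha_iC=C_i+\alpha_iC_{-i}$.
Outcomes are still evaluated by $C$.
\end{definition}

\begin{definition}[Smoothness, robust price of anarchy]
For profiles $s,s^*$, put
\[
\Delta_i=C_i(s_i^*,s_{-i})+\alpha_i\bigl(C_{-i}(s_i^*,s_{-i})-C_{-i}(s)\bigr).
\]
The game $G^\alpha$ is \emph{$(\lambda,\mu,\alpha)$-smooth} if
$\sum_i\Delta_i\le\lambda C(s^*)+\mu C(s)$ for all $s,s^*$. Its \emph{robust
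price of anarchy} is the infimum of $\lambda/(1-\mu)$ over all such pairs with
$\mu<1$.
\end{definition}

We recall why this quantity bounds the cost of equilibria
\cite{roughgarden,ckks}. We have
$\Delta_i-C_i(s)=C_i^\alpha(s_i^*,s_{-i})-C_i^\alpha(s)$, which has non-negative
expectation when $s$ is drawn from a coarse correlated equilibrium of
$G^\alpha$. Summing over $i$ gives
$\mathbf E[C(s)]\le\lambda C(s^*)+\mu\,\mathbf E[C(s)]$. Hence the robust price
of anarchy bounds the coarse, correlated, mixed and pure prices of anarchy.

\section{Congestion Games}

\begin{theorem}[Chen et al.~\cite{ckks}]\label{thm:main}
Let $G$ be a linear congestion game and $\alpha\in[0,1]^n$. Then $G^\alpha$ is
$(\lambda,\mu,\alpha)$-smooth for
\[
\lambda=\frac{5+2\amax+2\amin}{3},\qquad \mu=\frac{1+\amax-2\amin}{3}.
\]
In particular, its robust price of anarchy is at most
$\frac{5+2\amax+2\amin}{2-\amax+2\amin}$.
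\end{theorem}

Since $0\le\amin\le\amax\le1$, we have $\lambda\ge1$ and $0\le\mu\le\frac23$.
Define
\[
q(x,y)=(1+\amax)xy+y-\amin\,x(x-1).
\]

\begin{lemma}\label{lem:identity}
For all integers $x$ and $y$, we have $q(x,y)\le\lambda y^2+\mu x^2$.
\end{lemma}

\begin{proof}
With $T(m)=\frac12m(m-1)$,
\begin{equation}\label{eq:identity}
3\bigl(\lambda y^2+\mu x^2-q(x,y)\bigr)
=(5-\amax+8\amin)\,T(y)+(1+\amax+4\amin)\,T(x-y)+(1+\amax-2\amin)\,T(2y-x),
\end{equation}
because both sides expand to
\[
(1+\amax+\amin)x^2-3(1+\amax)xy+(5+2\amax+2\amin)y^2-3\amin x-3y .
\]
The three weights in \eqref{eq:identity} are non-negative, and $T(m)\ge0$ for
every integer $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_e$ and $y_e$ be the loads under $s$ and $s^*$. Fix a player $i$, and let
$z_e$ be the number of \emph{other} players on $e$ under $s$. Compared with
being absent, player $i$ pays $a_e(z_e+1)+b_e$ for each resource $e$ that she
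uses, and adds $a_ez_e$ to the total cost of the others. Hence
\begin{equation}\label{eq:exact}
\Delta_i=\sum_{e\in s_i^*}\Bigl(a_e\bigl((1+\alpha_i)z_e+1\bigr)+b_e\Bigr)
-\alpha_i\sum_{e\in s_i}a_ez_e .
\end{equation}
In the first sum, $\alpha_i\le\amax$ and $z_e\le x_e$. In the second,
$\alpha_i\ge\amin$ and $z_e=x_e-1$. When we add over all players, resource $e$
occurs $y_e$ times in the first sum and $x_e$ times in the second. By
Lemma~\ref{lem:identity}, $\lambda\ge1$ and $\mu\ge0$, we get
\[
\sum_{i\in N}\Delta_i
\le\sum_{e\in E}\bigl(a_e\,q(x_e,y_e)+b_ey_e\bigr)
\le\sum_{e\in E}\Bigl(a_e(\lambda y_e^2+\mu x_e^2)+b_e(\lambda y_e+\mu x_e)\Bigr)
=\lambda C(s^*)+\mu C(s). \qedhere
\]
\end{proof}

\begin{remark}
The identity does not have to be guessed. The parameters $\lambda,\mu$ are the
ones that make Lemma~\ref{lem:identity} an equality at $(1,1)$ and $(2,1)$, and
it is always an equality at $(0,0)$. The polynomials of degree at most two that
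vanish at these three points form a space of dimension three. The forms $y$,
$x-y$ and $2y-x$ take only the values $0$ and $1$ at the three points. So
$T(y)$, $T(x-y)$ and $T(2y-x)$ lie in this space, and being linearly
independent, they span it. Equation~\eqref{eq:identity} is the expansion of the
slack in this basis.
\end{remark}

Using the points $(2,1)$ and $(3,1)$ instead gives a second bound. Together,
the two bounds are exact.

\begin{proposition}\label{prop:exact}
Fix $0\le\amin\le\amax\le1$, and let $\delta=\amax-\amin$. Among all altruistic
linear congestion games with smallest level $\amin$ and largest level $\amax$,
the largest robust price of anarchy is
\[
\frac{5+2\amax+2\amin}{2-\amax+2\amin}\quad\text{if }\delta\le\tfrac12,
\qquad\qquad
\frac{11+6\amax+6\amin}{4-\amax+4\amin}\quad\text{if }\delta\ge\tfrac12 .
\]
\end{proposition}

\begin{proof}
The first upper bound is Theorem~\ref{thm:main}. For $\delta\ge\frac12$, let
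$\lambda'=(11+6\amax+6\amin)/5$ and $\mu'=(1+\amax-4\amin)/5$. Then
\[
5\bigl(\lambda'y^2+\mu'x^2-q(x,y)\bigr)
=(9-\amax+24\amin)\,T(y)+(1+\amax+6\amin)\,T(x-2y)+(1+\amax-4\amin)\,T(3y-x),
\]
as both sides equal
$(1+\amax+\amin)x^2-5(1+\amax)xy+(11+6\amax+6\amin)y^2-5\amin x-5y$.
From $\amin\le\amax-\frac12\le\frac12\amax$ we get $4\amin\le1+\amax$. Thus all
three weights are non-negative, and $0\le\mu'<1\le\lambda'$. The proof of
Theorem~\ref{thm:main} now applies with $\lambda',\mu'$ and gives the second
upper bound. Example~\ref{ex:tight} provides both lower bounds.
\end{proof}

\begin{example}\label{ex:tight}
Players $1,2,3$ have level $\amin$, and player $4$ has level $\amax$. There are
three resources $e_1,e_2,e_3$, where $e_k$ has delay $w_kx$. Under $s$, resource
$e_k$ is used by players $1,\dots,k$, and player $4$ uses nothing. Under $s^*$,
player $4$ uses all three resources and the others use nothing. Let
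$\Sigma_i=\{s_i,s_i^*\}$. (A resource of delay zero can stand in for the empty
strategy.) Then $C(s)=\sum_kw_kk^2$ and $C(s^*)=\sum_kw_k$. By \eqref{eq:exact},
$\sum_i\Delta_i=\sum_kw_k\,q(k,1)$, and so
\[
\sum_{i}\Delta_i-C(s)=(1+\amax)\,w_1+(2\delta-1)\,w_2-(5-3\amax+6\amin)\,w_3 .
\]
This vanishes for the non-negative weights
\[
w=(1-2\delta,\;1+\amax,\;0)\quad\text{if }\delta\le\tfrac12,
\qquad
w=(0,\;5-3\amax+6\amin,\;2\delta-1)\quad\text{if }\delta>\tfrac12 .
\]
The robust price of anarchy is therefore at least $C(s)/C(s^*)$. In each case,
$C(s)$ and $C(s^*)$ are the numerator and the denominator in
Proposition~\ref{prop:exact}. The two formulas agree at $\delta=\frac12$, where
both equal $4$.
\end{example}

For $\amin=0$ and $\amax=1$, Theorem~\ref{thm:main} gives $7$, whereas the exact
value is $\frac{17}{3}$, the upper bound of Rahn and Sch\"afer \cite{rs}.

\section{Symmetric Singleton Congestion Games}

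Now suppose that every player chooses one resource and may choose any resource.
For this case, \cite[Theorem~14]{ckks} gives the following bound.

\begin{theorem}[Chen et al.~\cite{ckks}]\label{thm:singleton}
In a symmetric singleton linear congestion game, let a fraction $\varphi$ of
the players have level $1$ and the rest have level $0$. Then the pure price of
anarchy is at most $\frac{4-2\varphi}{3-\varphi}$.
\end{theorem}

The proof in \cite{ckks} builds a special optimum by an exchange argument,
passes to an auxiliary game, and applies a theorem of \cite{caragiannis} to it.
We replace these steps by comparing every resource with one common marginal
cost. The partition of the resources and the final counting step are from
\cite{ckks}. The estimate $(x-y)y\le x^2/4$ is the familiar one from selfish
routing; see \cite{css}.

\begin{proof}
Let $s$ be a pure Nash equilibrium with loads $x_e$, and let $s^*$ be any
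profile, with loads $y_e$. Let $M=\min_e\bigl(a_e(2x_e+1)+b_e\bigr)$ be the
least social cost of adding a player to $s$. The equilibrium conditions give:
\begin{enumerate}\itemsep0pt
\item[(i)] If $e$ carries an altruist, then $a_e(2x_e-1)+b_e\le M$, since the
left side is the social cost saved by her leaving $e$.
\item[(ii)] If $e$ carries a selfish player, then
$d_e(x_e)\le d_f(x_f+1)$ for every resource $f$. Hence $d_e(x_e)\le M$, and
$d_e(x_e)\le2d_f(x_f)$ whenever $x_f\ge1$.
\end{enumerate}
Since $\sum_ex_e=\sum_ey_e$,
\[
C(s)-C(s^*)=\sum_{e\in E}(x_e-y_e)\bigl(a_e(x_e+y_e)+b_e-M\bigr).
\]
A term with $y_e\ge x_e$ is at most $0$ by the definition of $M$. A term with
$y_e<x_e$ is at most $0$ by (i) if $e$ carries an altruist. Otherwise, by (ii),
it is at most $a_e(x_e-y_e)y_e\le\frac14x_ed_e(x_e)$. So
$C(s)-C(s^*)\le\frac14P$, where $P$ is the total cost of the players on
resources that carry no altruist.

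Say that there are $k\le(1-\varphi)n$ such players. By (ii), each of them pays
at most twice as much as each of the other $n-k$ players. Summing over all
these pairs gives $(n-k)P\le2k\,(C(s)-P)$, and so
\[
P\le\frac{2k}{n+k}\,C(s)\le\frac{2(1-\varphi)}{2-\varphi}\,C(s).
\]
Therefore $C(s^*)\ge C(s)-\frac14P\ge\frac{3-\varphi}{4-2\varphi}\,C(s)$.
\end{proof}

\section{Conclusions and Future Work}

The bound of Chen et al.\ comes down to the fact that a product of two
consecutive integers is non-negative, applied three times.
Proposition~\ref{prop:exact} shows that the same fact determines the worst-case
robust price of anarchy for all $\amin$ and $\amax$.

That proposition describes the reach of the smoothness definition of
\cite{ckks}. The profile $s$ in Example~\ref{ex:tight} is not an equilibrium,
and we do not claim that equilibria attain these ratios when the levels differ.
It would be interesting to know the exact price of anarchy for a prescribed
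distribution of altruism levels, and whether equally short identities exist for
polynomial delay functions.

\begin{thebibliography}{10}

\bibitem{aae}
B.~Awerbuch, Y.~Azar, and A.~Epstein.
The price of routing unsplittable flow.
In \emph{Proc.\ STOC}, 2005.

\bibitem{bilo}
V.~Bil\`o.
On linear congestion games with altruistic social context.
arXiv:1308.3329, 2013.

\bibitem{bl}
S.~Burer and A.~N. Letchford.
Unbounded convex sets for non-convex mixed-integer quadratic programming.
\emph{Mathematical Programming}, 143, 2014.

\bibitem{caragiannis}
I.~Caragiannis, C.~Kaklamanis, P.~Kanellopoulos, M.~Kyropoulou, and
E.~Papaioannou.
The impact of altruism on the efficiency of atomic congestion games.
In \emph{Proc.\ TGC}, 2010.

\bibitem{ckks}
P.-A. Chen, B.~de~Keijzer, D.~Kempe, and G.~Sch\"afer.
The robust price of anarchy of altruistic games.
arXiv:1112.3680, 2011.
Journal version: Altruism and its impact on the price of anarchy,
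\emph{ACM Transactions on Economics and Computation}, 2(4), 2014.

\bibitem{ck}
G.~Christodoulou and E.~Koutsoupias.
The price of anarchy of finite congestion games.
In \emph{Proc.\ STOC}, 2005.

\bibitem{css}
J.~R. Correa, A.~S. Schulz, and N.~E. Stier-Moses.
A geometric approach to the price of anarchy in nonatomic congestion games.
\emph{Games and Economic Behavior}, 64(2), 2008.

\bibitem{ks}
P.~Kleer and G.~Sch\"afer.
Tight inefficiency bounds for perception-parameterized affine congestion games.
arXiv:1701.07614, 2017.

\bibitem{rs}
M.~Rahn and G.~Sch\"afer.
Bounding the inefficiency of altruism through social contribution games.
In \emph{Proc.\ WINE}, 2013. arXiv:1308.2497.

\bibitem{roughgarden}
T.~Roughgarden.
Intrinsic robustness of the price of anarchy.
In \emph{Proc.\ STOC}, 2009.

\end{thebibliography}

\end{document}
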